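# Four-dimensional Ricci shrinkers with at most two Ricci eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Xie classified the four-dimensional gradient shrinking Ricci solitons that have half positive isotropic curvature and a Ricci eigenvalue of multiplicity at least three. We remove the curvature hypothesis and weaken the Ricci hypothesis. A complete four-dimensional shrinker has at most two distinct Ricci eigenvalues on a set of positive measure if and only if it is Einstein or a finite quotient of one of six known solitons. The main step is a local theorem: a four-dimensional gradient Ricci soliton with two distinct double Ricci eigenvalues is locally Kähler.

## 1. Introduction

A *gradient Ricci soliton* is a connected Riemannian manifold $(M,g)$ with a function $f$ and a constant $\lambda$ such that
$$Rc+\nabla^2f=\lambda g .$$
A *shrinker* is a complete gradient Ricci soliton with $\lambda=\frac12$. We write $R$ for the scalar curvature.

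On an oriented four-manifold, the curvature operator has diagonal blocks $A=\frac R{12}+W^+$ and $C=\frac R{12}+W^-$. Its off-diagonal block $B$ represents the traceless Ricci tensor $\mathring{Rc}$. Let $A_1\le A_2\le A_3$ be the eigenvalues of $A$. The metric has *half positive isotropic curvature* (half PIC) if $A_1+A_2>0$ for one of the two orientations. It has *half nonnegative isotropic curvature* if $A_1+A_2\ge0$ for one of them.

### Previous results

Cao and Xie [CX1, Theorem 1.3] proved that an oriented four-dimensional shrinker with half PIC, whose Ricci tensor has an eigenvalue of multiplicity at least three everywhere, is $S^4$, $\mathbb{CP}^2$ or a finite quotient of $S^3\times\mathbb R$. They also treated half nonnegative isotropic curvature. Their sequel [CX2] relaxes the sign hypothesis in results of [CX1] to a condition on $A_2$ alone.

The other classifications I know of for solitons with few Ricci eigenvalues also need a second hypothesis.

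- Kang and Kim [KK] classified four-dimensional gradient solitons with at most two Ricci eigenvalues and half harmonic Weyl curvature.
- Fernández-López and García-Río [FG] proved rigidity of complete gradient solitons with at most three Ricci eigenvalues and constant scalar curvature.

Double Ricci eigenvalues also arise in Hermitian geometry. H.-D. Cao conjectured that compact non-Einstein Hermitian four-dimensional shrinkers are Kähler (see [Xi]). Fong [Fo] derived a differential-form identity for Hermitian shrinkers with $J$-invariant Ricci tensor. Xie [Xi] recently proved that complete almost-Kähler shrinkers are Kähler.

### New results

**Theorem A.** *For a four-dimensional shrinker $(M,g,f)$, the following are equivalent.*

1. *The Ricci tensor has at most two distinct eigenvalues at each point of some set of positive measure.*
2. *$(M,g)$ is Einstein, or it is a finite quotient of one of the following:*
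   - *the cylinder $S^3\times\mathbb R$;*
   - *the cylinder $S^2\times\mathbb R^2$;*
   - *the Koiso–Cao soliton on $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$;*
   - *the Wang–Zhu soliton on $\mathbb{CP}^2\#2\overline{\mathbb{CP}}{}^2$;*
   - *the Feldman–Ilmanen–Knopf (FIK) soliton on the blow-up of $\mathbb C^2$;*
   - *the Bamler–Cifarelli–Conlon–Deruelle (BCCD) soliton on the blow-up of $\mathbb{CP}^1\times\mathbb C$.*

The Einstein case includes the flat Gaussian shrinker. No curvature sign, curvature bound or condition on the Weyl tensor is assumed. As far as I know, the list contains every known four-dimensional shrinker. By Theorem A, any further example must have at least three distinct Ricci eigenvalues almost everywhere.

The main new ingredient holds for every $\lambda$ and does not require completeness.

**Theorem B.** *Let $(M^4,g,f)$ be a gradient Ricci soliton. Suppose that on a nonempty open set the Ricci tensor has two distinct eigenvalues, each of multiplicity two. Then the universal cover of $(M,g,f)$ is a gradient Kähler–Ricci soliton.*

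In the setting of [CX1] we obtain the following.

**Corollary C.** *Let $(M^4,g,f)$ be an oriented shrinker with at most two distinct Ricci eigenvalues on a set of positive measure.*

1. *If it has half PIC, then it is $S^4$, $\mathbb{CP}^2$ or a finite quotient of $S^3\times\mathbb R$.*
2. *If it has half nonnegative isotropic curvature, then it is one of these or a finite quotient of a Kähler shrinker.*

Every Kähler shrinker surface satisfies the hypotheses of part 2. This includes all the Kähler–Einstein del Pezzo surfaces, which should also appear in the list of [CX1, Theorem 1.3(b)].

**Corollary D.** *Let $(M^4,g,f)$ be a gradient Ricci soliton. Suppose that on a nonempty open set its Ricci tensor is invariant under some orthogonal almost complex structure. Then $g$ is Einstein or the universal cover is Kähler.*

The given almost complex structure need not be integrable or almost-Kähler, and the parallel complex structure may differ from it. In particular, in Fong's setting every non-Einstein shrinker is locally Kähler.

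Finally, we give an application with no hypothesis on the Ricci tensor.

**Theorem E.** *Let $(M^4,g,f)$ be a closed oriented shrinker with $u:=A_1+A_2>0$. Then*
$$3\int_M u^2\,dv\ \ge\ \int_M u\,dv,$$
*with equality if and only if $M$ is $S^4$ or $\mathbb{CP}^2$ with its standard metric. In particular, these are the only closed oriented shrinkers with $0<A_1+A_2\le\frac13$.*

Cao and Xie expect that half PIC alone implies the conclusion of Corollary C(1). That statement is not proved here.

The proof in [CX1] relies on the vanishing of $\langle W^+,BB^t\rangle$ when there is a triple Ricci eigenvalue. With two double eigenvalues, $B$ has rank one and this term need not vanish. We instead study the two almost complex structures determined by the Ricci eigenplanes, and show that one of them is parallel.

## 2. Conventions and quoted results

Let $\mathcal R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$. We regard $Rc$ as an endomorphism and put $X=\nabla f$ and $\Delta_f=\Delta-\nabla_X$. Sums over $j$ refer to an orthonormal frame $(e_j)$.

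For a symmetric endomorphism $h$, set $\mathring{\mathcal R}(h)Y=\sum_j\mathcal R(Y,e_j)he_j$, so that $\mathring{\mathcal R}(\mathrm{Id})=Rc$. We use the contracted Bianchi identity $\operatorname{div}Rc=\frac12\nabla R$ and the standard soliton identities (see [PW]):
$$\mathcal R(Y,Z)X=(\nabla_ZRc)Y-(\nabla_YRc)Z, \tag{2.1}$$
$$\Delta_fRc=2\lambda Rc-2\mathring{\mathcal R}(Rc),\qquad \Delta_fR=2\lambda R-2|Rc|^2. \tag{2.2}$$

We also use the following results.

**(F1)** A Ricci soliton metric is real analytic in harmonic coordinates [Iv]. On a connected real analytic Riemannian manifold, the restricted holonomy group equals the local holonomy group at any point [KN, Chapter II, §10].

**(F2)** A shrinker has $R>0$ unless it is flat $\mathbb R^n$ [Ch, PRS]. It satisfies $\int|Rc|^2e^{-f}dv<\infty$ [MS], and its fundamental group is finite [Wy].

**(F3)** A non-Einstein Kähler shrinker of complex dimension two is $\mathbb{CP}^1\times\mathbb C$ or the Koiso–Cao, Wang–Zhu, FIK or BCCD soliton. This classification was completed by Li and Wang [LW, Theorem 1.1], building on [CDS, BCCD] and other work cited there.

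**(F4)** A closed oriented Einstein four-manifold with half PIC is $S^4$ or $\mathbb{CP}^2$ [RS]. A Kähler shrinker surface with half PIC is $\mathbb{CP}^2$ ([LNW]; [CX1, Corollary 1.1]).

**(F5)** A simply connected four-dimensional shrinker with half nonnegative isotropic curvature has half PIC or is Kähler [CX1, Theorem 1.2].

### Four-dimensional algebra

Identify two-forms with skew endomorphisms, with inner product $\langle P,Q\rangle=\frac14\operatorname{tr}(P^tQ)$. The subbundles $\Lambda^\pm$ are parallel, and their unit elements are the orthogonal complex structures of the two orientations. Elements of $\Lambda^+$ commute with elements of $\Lambda^-$.

For $L,L'\in\Lambda^+$ and $N,N'\in\Lambda^-$,
$$LL'+L'L=-2\langle L,L'\rangle\,\mathrm{Id},\qquad \operatorname{tr}(LNL'N')=4\langle L,L'\rangle\langle N,N'\rangle. \tag{2.3}$$
The first identity also holds in $\Lambda^-$.

Composition identifies $\Lambda^+\otimes\Lambda^-$ with the traceless symmetric endomorphisms. Under this identification, $B$ is a fixed nonzero multiple of $\mathring{Rc}$ [Be, Chapter 1, §H].

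## 3. Proof of Theorem B

Work on a small ball $U$ on which $Rc$ has distinct double eigenvalues $r,t$. The corresponding eigenplanes $V,H$ are smooth, and we orient them. Let $J$ be rotation by $\pi/2$ on both planes. Let $I=J$ on $V$ and $I=-J$ on $H$. Orient $U$ so that $J\in\Lambda^+$ and $I\in\Lambda^-$. Then
$$Rc=\frac R4\,\mathrm{Id}-\mu IJ,\qquad \mu=\frac{r-t}2\neq0. \tag{3.1}$$
Reversing the orientation of $H$ exchanges $I$ and $J$, so the two structures play symmetric roles.

Let $J^\perp\subset\Lambda^+$ and $I^\perp\subset\Lambda^-$ be the rank-two orthogonal complements. We view the covariant derivatives as bundle maps
$$\nabla J:TU\to J^\perp,\qquad \nabla I:TU\to I^\perp.$$
For $L\in J^\perp$ and $N\in I^\perp$, define
$$\alpha_L(Y)=\langle\nabla_YJ,L\rangle,\qquad \beta_N(Y)=\langle\nabla_YI,N\rangle,\qquad F_L(Y,Z)=\langle\mathcal R(Y,Z),L\rangle .$$
Up to a constant factor, $F_L$ is the image of $L$ under the curvature operator. By (3.1), $B$ is a multiple of $J\otimes I$. Hence
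$$F_L\text{ is self-dual for every }L\in J^\perp. \tag{3.2}$$

**Lemma 3.1.** *For all $L\in J^\perp$ and $N\in I^\perp$, the one-forms $\alpha_L$ and $\beta_N$ are orthogonal.*

*Proof.* We pair the first equation of (2.2) with $LN$. In the expansion
$$\Delta_f(\mu IJ)=\big(\Delta_f(\mu I)\big)J+\mu I\,\Delta_fJ+2I\,\nabla_{\nabla\mu}J+2\mu\sum_j(\nabla_jI)(\nabla_jJ),$$
the first three terms are orthogonal to $LN$ by (2.3). Therefore
$$\operatorname{tr}\big((\Delta_fRc)LN\big)=-8\mu\langle\alpha_L,\beta_N\rangle .$$
Also $\operatorname{tr}(Rc\,LN)=0$. It remains to show that $\operatorname{tr}(\mathring{\mathcal R}(Rc)LN)=0$.

This expression is an $O(4)$-invariant trilinear function of $\mathcal R$, $Rc$ and $LN$. Split $\mathcal R=W^++\mathcal R'$, where $\mathcal R'$ is the sum of $W^-$ and the part determined by $Rc$.

The isometry $J$ of the tangent space acts trivially on $\Lambda^-$ and commutes with $Rc$. So it fixes $\mathcal R'$ and $Rc$, while it sends $LN$ to $-LN$. The contribution of $\mathcal R'$ therefore vanishes. Likewise the isometry $I$ fixes $W^+$ and $Rc$ and sends $LN$ to $-LN$, so the contribution of $W^+$ vanishes. ∎

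**Lemma 3.2.** *For every $L\in J^\perp$ and every vector $Y$,*
$$F_L(X,Y)=\mu\,\alpha_L(IY). \tag{3.3}$$
*Consequently,*
$$\nabla_{IX}J=0,\qquad \nabla_{JX}I=0. \tag{3.4}$$

*Proof.* By the pair symmetry of the curvature tensor, (2.1), and the skew-symmetry of $L$,
$$F_L(X,Y)=\frac14\sum_j\langle\mathcal R(e_j,Le_j)X,Y\rangle=-\frac12\Big\langle\sum_j(\nabla_jRc)Le_j,\;Y\Big\rangle. \tag{3.5}$$
Differentiating (3.1) gives
$$\nabla_jRc=\tfrac14(e_jR)\,\mathrm{Id}-\nabla_j(\mu I)\,J-\mu I\,\nabla_jJ .$$
The endomorphism $L$ commutes with $\Lambda^-$ and anticommutes with $J$. Hence, by (2.3),
$$(\nabla_jRc)L+L(\nabla_jRc)=\tfrac12(e_jR)L+2\mu\,\alpha_L(e_j)I .$$
Apply this to $e_j$ and sum over $j$. The terms $L(\operatorname{div}Rc)$ and $\frac12L\nabla R$ cancel, leaving
$$\sum_j(\nabla_jRc)Le_j=2\mu I\alpha_L^\sharp .$$
Substituting into (3.5) gives (3.3).

Taking $Y=X$ in (3.3) gives $\alpha_L(IX)=0$ for all $L\in J^\perp$, that is, $\nabla_{IX}J=0$. The second identity in (3.4) follows by symmetry. ∎

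**Lemma 3.3.** *Neither $\nabla J$ nor $\nabla I$ has rank exactly one throughout a nonempty open set.*

*Proof.* By symmetry it suffices to consider $J$. If $\nabla J$ has rank one on an open set, then locally $\nabla J=\phi\otimes L$, where $L$ is a smooth unit section of $J^\perp$ and $\phi=\alpha_L$ is nowhere zero.

Put $L'=JL$. Then $(J,L,L')$ is an orthonormal frame of $\Lambda^+$, and $\nabla L=-\phi\otimes J+\gamma\otimes L'$ for some one-form $\gamma$. The Ricci identity gives
$$[\mathcal R(Y,Z),J]=d\phi(Y,Z)\,L-(\phi\wedge\gamma)(Y,Z)\,L'.$$
On the other hand, $[L,J]=-2L'$ and $[L',J]=2L$, so
$$[\mathcal R(Y,Z),J]=2F_{L'}(Y,Z)\,L-2F_L(Y,Z)\,L'.$$
Thus $2F_L=\phi\wedge\gamma$, and so $F_L\wedge F_L=0$. Since $F_L$ is self-dual by (3.2), it follows that $F_L=0$. Now (3.3) gives $\phi=\alpha_L=0$, a contradiction. ∎

**Lemma 3.4.** *The maps $\nabla J$ and $\nabla I$ cannot both have rank two throughout a nonempty open set.*

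*Proof.* Suppose they do. By Lemma 3.1, the forms $\alpha_L$ and the forms $\beta_N$ span two orthogonal planes in the four-dimensional cotangent space. Hence
$$\ker\nabla J\ \perp\ \ker\nabla I. \tag{3.6}$$
Since $\nabla J\ne0$, equation (3.3) shows that $X\neq0$. By (3.4) and (3.6),
$$0=\langle IX,JX\rangle=|X_V|^2-|X_H|^2 .$$
We can therefore write $X=x(e_1+e_3)$, with $x>0$ and smooth unit fields $e_1\in V$, $e_3\in H$. Set $e_2=Je_1$ and $e_4=Je_3$. Then
$$JX=x(e_2+e_4),\qquad IX=x(e_2-e_4).$$
Let $(e^i)$ be the dual coframe, and let $\omega_{ij}(Y)=\langle\nabla_Ye_i,e_j\rangle$.

*Step 1: the connection forms.* Put $p=\lambda-r$ and $q=\lambda-t$, so that $q-p=2\mu$. The soliton equation reads $\nabla_YX=pY_V+qY_H$. Its four components are
$$dx-x\omega_{13}=pe^1,\qquad dx+x\omega_{13}=qe^3, \tag{3.7}$$
$$\omega_{12}=\omega_{23}+\frac px e^2,\qquad \omega_{34}=-\omega_{14}+\frac qx e^4. \tag{3.8}$$
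By (3.7), $\omega_{13}$ vanishes on $e_2$ and $e_4$.

Differentiating $Je_1=e_2$ and $Ie_1=e_2$ gives
$$\begin{aligned}(\nabla J)e_1&=(\omega_{23}+\omega_{14})e_3+(\omega_{24}-\omega_{13})e_4,\\ (\nabla I)e_1&=(\omega_{23}-\omega_{14})e_3+(\omega_{24}+\omega_{13})e_4.\end{aligned} \tag{3.9}$$
By (3.4), the first line vanishes on $e_2-e_4$ and the second vanishes on $e_2+e_4$.

The $e_4$-components give $\omega_{24}(e_2)=\omega_{24}(e_4)=0$. The $e_3$-components give
$$\omega_{23}(e_2)=\omega_{14}(e_4)=:k,\qquad \omega_{23}(e_4)=\omega_{14}(e_2)=:\ell .$$
Together with (3.8), this yields the following values.

| | $\omega_{12}$ | $\omega_{13}$ | $\omega_{14}$ | $\omega_{23}$ | $\omega_{24}$ | $\omega_{34}$ |
|---|---|---|---|---|---|---|
| on $e_2$ | $k+p/x$ | $0$ | $\ell$ | $k$ | $0$ | $-\ell$ |
| on $e_4$ | $\ell$ | $0$ | $k$ | $\ell$ | $0$ | $q/x-k$ |

In particular, $\nabla_{e_2}e_4=-\ell e_1+\ell e_3=\nabla_{e_4}e_2$. So $[e_2,e_4]=0$, and $d\omega_{24}(e_2,e_4)=0$.

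*Step 2: two sectional curvatures.* Let $K_{ij}$ be the sectional curvature of the plane spanned by $e_i$ and $e_j$. The structure equation
$$\langle\mathcal R(\cdot,\cdot)e_i,e_j\rangle=d\omega_{ij}-\sum_m\omega_{im}\wedge\omega_{mj}$$
and the table give
$$-K_{24}=(\omega_{12}\wedge\omega_{14}-\omega_{23}\wedge\omega_{34})(e_2,e_4)=\Big[k\Big(k+\frac px\Big)-\ell^2\Big]-\Big[k\Big(\frac qx-k\Big)+\ell^2\Big].$$
Thus
$$K_{24}=\frac{2\mu k}x-2(k^2-\ell^2). \tag{3.10}$$

Next, we have $\langle(\nabla Rc)e_i,e_3\rangle=2\mu\,\omega_{i3}$ for $i=1,2$, and $\langle(\nabla Rc)e_4,e_3\rangle=0$. Since $\frac12R=r+t$, the $e_3$-component of the contracted Bianchi identity is
$$2\mu\big(\omega_{13}(e_1)+k\big)+e_3t=e_3r+e_3t .$$
Combining this with (2.1), we obtain
$$xK_{13}=\langle\mathcal R(e_1,e_3)X,e_1\rangle=e_3r-2\mu\,\omega_{13}(e_1)=2\mu k. \tag{3.11}$$

*Step 3: the contradiction.* Writing the Ricci curvatures as sums of sectional curvatures gives
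$$2(K_{13}-K_{24})=Rc_{11}+Rc_{33}-Rc_{22}-Rc_{44}=r+t-r-t=0 .$$
By (3.10) and (3.11), $k^2=\ell^2$. From (3.9) and the table,
$$(\nabla_{JX}J)e_1=2x(k+\ell)e_3,\qquad (\nabla_{IX}I)e_1=2x(k-\ell)e_3 .$$
Nonzero elements of $\Lambda^\pm$ are invertible. So at each point either $\nabla_{JX}J=0$ or $\nabla_{IX}I=0$.

In view of (3.4), one of the nonzero vectors $JX$, $IX$ then lies in both $\ker\nabla J$ and $\ker\nabla I$. This contradicts (3.6). ∎

**Proof of Theorem B.** Suppose $\nabla J$ and $\nabla I$ are both nonzero at some point, and hence on an open set. Having rank two is an open condition. Applying Lemma 3.3 first to $J$ and then to $I$, we find a smaller nonempty open set on which both have rank two. This contradicts Lemma 3.4.

So either $J$ is parallel on $U$, or $I$ is parallel on the nonempty open set $\{\nabla J\ne0\}$. In both cases the local holonomy group at some point preserves an orthogonal complex structure. By (F1), so does the restricted holonomy group. Hence the universal cover is Kähler.

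On the universal cover, $\nabla X=\lambda\,\mathrm{Id}-Rc$ commutes with the complex structure, so $X$ is real holomorphic. ∎

## 4. An eigenvalue of multiplicity at least $n-1$

This case needs no curvature hypothesis in any dimension. The method is the one used for locally conformally flat shrinkers by Ni–Wallach [NW] and Petersen–Wylie [PW]. The additional observation is that the Weyl tensor drops out under the eigenvalue assumption.

**Proposition 4.1.** *Let $(M^n,g,f)$, $n\ge4$, be a shrinker whose Ricci tensor has an eigenvalue of multiplicity at least $n-1$ at every point. Then $M$ is Einstein, or it is a finite quotient of $\Sigma^{n-1}\times\mathbb R$ with $Rc_\Sigma=\frac12g_\Sigma$.*

*Proof.* By (F2) we may assume $R>0$. Put $T=\mathring{Rc}/R$ and $\varphi=f-2\log R$. By (2.2) and the quotient rule,
$$\Delta_\varphi T=\Delta_\varphi\frac{Rc}R=\frac2{R^2}\Big(|Rc|^2Rc-R\,\mathring{\mathcal R}(Rc)\Big).$$

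At a given point, write $Rc=\rho\,\mathrm{Id}+\nu\,\xi\otimes\xi$ with $|\xi|=1$, and set $\kappa=\rho+\nu$. Since $\mathcal R(\xi,\xi)=0$, we have
$$\langle\mathring{\mathcal R}(Rc)\xi,\xi\rangle=\rho\kappa .$$
Also $|Rc|^2-\rho R=\kappa\nu$. The tensor $\Delta_\varphi T$ is traceless, and $T=\frac\nu R(\xi\otimes\xi-\frac1n\mathrm{Id})$. Therefore, in the usual tensor inner product,
$$\langle\Delta_\varphi T,T\rangle=\frac\nu R\langle(\Delta_\varphi T)\xi,\xi\rangle=\frac{2\nu^2\kappa^2}{R^3}. \tag{4.1}$$

Let $\eta$ be a compactly supported cutoff function. Multiply (4.1) by $\eta^2$ and integrate by parts against $e^{-\varphi}dv=R^2e^{-f}dv$. Young's inequality gives
$$\int\eta^2\Big(\frac12|\nabla T|^2+\frac{2\nu^2\kappa^2}{R^3}\Big)e^{-\varphi}dv\le2\int|\nabla\eta|^2\,|\mathring{Rc}|^2e^{-f}dv .$$
Choose $\eta=1$ on a ball of radius $s$ about a fixed point, with $|\nabla\eta|\le2/s$, and let $s\to\infty$. The right side tends to zero by (F2). Hence $\nabla T=0$ and $\nu\kappa=0$ everywhere.

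If $T=0$, the metric is Einstein. Otherwise $\nu$ never vanishes, $\kappa\equiv0$, and the line field spanned by $\xi$ is parallel. By de Rham's theorem, the universal cover is $\Sigma^{n-1}\times\mathbb R$ with $Rc_\Sigma=\rho\,g_\Sigma$.

Schur's lemma shows that $\rho$ is constant, and it is positive because $R>0$. The scalar equation in (2.2) then gives $\rho=\frac12$. The covering is finite by (F2). ∎

## 5. Proofs of Theorem A and the corollaries

**Proof of Theorem A.** Assume (2). Einstein metrics and $S^3\times\mathbb R$ have at most two Ricci eigenvalues. The other five solitons are Kähler, so their Ricci eigenvalues have even multiplicity. Thus (1) holds, in fact at every point.

Now assume (1). Let $h=\mathring{Rc}$, and consider
$$P_1=(\operatorname{tr}h^2)^3-3(\operatorname{tr}h^3)^2,\qquad P_2=4\operatorname{tr}h^4-(\operatorname{tr}h^2)^2 .$$
By the equality case of Okumura's inequality [Ok], $P_1=0$ exactly where at least three eigenvalues of $h$ coincide. By the equality case of Cauchy–Schwarz and $\operatorname{tr}h=0$, we have $P_2=0$ exactly where the eigenvalues have the form $(a,a,-a,-a)$.

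So one of $P_1$, $P_2$ vanishes on a set of positive measure. Both are real analytic by (F1), so one of them vanishes identically.

If $P_1\equiv0$, Proposition 4.1 applies. Three-dimensional Einstein metrics have constant curvature, so $M$ is Einstein or a finite quotient of $S^3\times\mathbb R$.

If $P_2\equiv0$ and $M$ is not Einstein, then Theorem B applies on the open set $\{h\neq0\}$. The universal cover is a non-Einstein Kähler shrinker, and the covering is finite by (F2). The conclusion follows from (F3). ∎

**Proof of Corollary C.** Suppose $M$ has half PIC. By (F4), its universal cover is not a non-Einstein Kähler shrinker. By Theorem A, $M$ is therefore Einstein or a finite quotient of $S^3\times\mathbb R$. In the Einstein case $R>0$, so $M$ is closed, and it is $S^4$ or $\mathbb{CP}^2$ by (F4). This proves part 1.

If $M$ has half nonnegative isotropic curvature but not half PIC, then its universal cover is Kähler by (F5). The covering is finite by (F2). This proves part 2. ∎

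**Proof of Corollary D.** On the given open set, the Ricci eigenvalues have even multiplicity. If $\mathring{Rc}$ vanishes on that set, it vanishes everywhere by (F1). Otherwise Theorem B applies. ∎

## 6. Proof of Theorem E

We use Hamilton's equation [Ha], in the normalization of [CX1, Lemma 2.3]:
$$\Delta_fA=A-2(A^2+2A^\#+BB^t).$$
Here $\operatorname{tr}A=R/4$, and $A^\#=\operatorname{diag}(A_2A_3,\,A_1A_3,\,A_1A_2)$ in an eigenbasis of $A$. Let $0\le B_1\le B_2\le B_3$ be the singular values of $B$.

The function
$$u=\min_{\omega\in\Lambda^+,\ |\omega|=1}\Big(\frac R4-\langle A\omega,\omega\rangle\Big)$$
is locally the minimum of a compact smooth family of functions. It is therefore Lipschitz and semiconcave.

At a given point, choose a minimizing $\omega$ and extend it by radial parallel transport. Then $\tilde u=\frac R4-\langle A\omega,\omega\rangle$ is a smooth upper barrier for $u$. At that point,
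$$\Delta_f\tilde u=u-2(A_1^2+A_2^2)-4A_3u-2\operatorname{tr}_{\omega^\perp}(BB^t).$$
Now $2(A_1^2+A_2^2)\ge u^2$, $\;4A_3=R-4u$, and $\operatorname{tr}_{\omega^\perp}(BB^t)\ge B_2^2$. Hence
$$\Delta_fu\le(1-R)u+3u^2-2B_2^2 \tag{6.1}$$
in the barrier sense.

A semiconcave function is twice differentiable almost everywhere, and the singular part of its distributional Laplacian is nonpositive. So (6.1) also holds in the sense of distributions.

Integrate (6.1) against the *unweighted* measure $dv$. Since $\Delta f=2-R$, the left side gives
$$-\int\langle\nabla f,\nabla u\rangle\,dv=\int(2-R)u\,dv .$$
The terms containing $Ru$ cancel, and we obtain
$$\int_M(3u^2-u)\,dv\ \ge\ 2\int_MB_2^2\,dv\ \ge\ 0 .$$

Suppose $3\int u^2=\int u$. Then $B_2\equiv0$, so $B$ has rank at most one everywhere. At each point, $\mathring{Rc}$ is thus a multiple of $JI$ for some unit $J\in\Lambda^+$ and $I\in\Lambda^-$. Since $(JI)^2=\mathrm{Id}$, the Ricci tensor has at most two eigenvalues. As $M$ is closed, Corollary C shows that it is $S^4$ or $\mathbb{CP}^2$.

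Conversely, these two spaces, oriented so that $u>0$, have $W^+=0$ and $R=2$. So $u\equiv\frac13$ and equality holds.

Finally, if $0<u\le\frac13$, then $3u^2-u\le0$ pointwise, which forces equality. ∎
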